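\documentclass[12pt]{article}
\usepackage{geometry,mathtools,amssymb,amsthm,enumitem,hyperref}
\setenumerate{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sph}{\mathbb S}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\imi}{\mathsf i}
\newcommand{\rmd}{\,\mathrm d}
\newcommand{\mua}{\mu_a}
\newcommand{\mus}{\mu_s}
\newcommand{\tmua}{\tilde\mu_a}
\newcommand{\tmus}{\tilde\mu_s}
\newcommand{\dom}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\Do}{\mathbf D}
\newcommand{\Fo}{\mathbf F}
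\newcommand{\Ho}{\mathbf H}
\newcommand{\Ko}{\mathbf K}
\newcommand{\Po}{\mathbf P}
\newcommand{\To}{\mathbf T}
\newcommand{\Vo}{\mathbf V}
\newcommand{\Wo}{\mathbf W}
\newcommand{\tg}{\theta\cdot\nabla_x}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Global Uniqueness and Stability for Quantitative Photoacoustic Tomography with One or Two Illuminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study quantitative photoacoustic tomography for the radiative transfer equation with bounded measurable coefficients of arbitrary size. For known scattering and a single illumination we prove two-sided Lipschitz estimates in $L^2$, for the linearized and for the nonlinear problem. For unknown scattering we construct two explicit, nonnegative, H\"older continuous illuminations, independent of the medium, that determine both the absorption and the scattering coefficient. The scattering kernel need not be known, and the number two is optimal. Uniqueness holds for arbitrarily small illumination and detection sets, provided the measurement time is long enough. For positive illuminations, and under the visibility condition, we obtain global H\"older stability, and Lipschitz stability on every finite-dimensional family of coefficients.
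\end{abstract}

\section{Introduction}

In photoacoustic tomography, light absorbed in a sample generates an acoustic wave that is recorded outside. Inverting the wave equation gives the absorbed energy, which is the product of the absorption coefficient $\mua$ and the fluence $\phi$. Quantitative photoacoustic tomography (qPAT) asks for $\mua$ itself and, if possible, for the scattering coefficient $\mus$. We model the light by the radiative transfer equation (RTE).

For known scattering, Haltmeier, Neumann, Nguyen and Rabanser \cite{HNNR} proved that the linearized forward operator $\Wo\Do$ satisfies
\begin{equation}\label{eq:old}
C_1\norm{h_a}_{L^2(\Om)}\le\norm{\Wo\Do h_a}_{L^2(\La\times(0,T))}\le C_2\norm{h_a}_{L^2(\Om)}.
\end{equation}
They assume a smooth background photon density $\Phi$, compactly supported perturbations, and a smallness condition. In the presence of scattering this condition is
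\begin{equation}\label{eq:small}
|\sph^{d-1}|\,\norm{\mua}_\infty\operatorname{diam}(\Om)\,e^{\norm{\mus\ell_+}_\infty}\norm{\Phi}_\infty<\phi_{\min},
\end{equation}
where $\ell_+$ is the mean distance to the boundary. They name the relaxation of \eqref{eq:small} and the nonlinear case as open problems. Related results for one unknown coefficient are in \cite{MR,RZZ,RZ21}. The closest is due to Ren and Zhong \cite{RZ25}, who proved nonlinear Lipschitz stability in $L^1$ without smallness and deduced H\"older stability with exponent $1/p$ in $L^p$.

Less is known when $\mus$ is unknown. Bal, Jollivet and Jugnon \cite{BJJ} recover both coefficients from the operator that maps \emph{every} illumination to its absorbed energy; see also \cite{LRZ}. With finitely many illuminations, Mamonov and Ren \cite{MR} give exact formulas for non-scattering media. Bao, Karamehmedovi\'c and Triki \cite{BKT} reconstruct both coefficients approximately in a shallow layer, using an expansion in the depth. In the diffusion approximation, two well-chosen illuminations suffice \cite{BU,BR}. We are not aware of an earlier theorem for the RTE that determines a general pair $(\mua,\mus)$ from finitely many photoacoustic measurements.

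\subsection{Main results}

For known scattering we show that \eqref{eq:old} holds without any smallness, smoothness or compact support assumption, and that the same estimate holds for the nonlinear problem (Theorem~\ref{thm:known}). For bounded scattering kernels, the exponent $1/p$ of \cite{RZ25} is raised to $1$ for all $p\le\infty$.

Our main results remove the assumption that the scattering is known. We construct a function $g$ with $|g|<1/2$ such that an illumination $f$ and its modulated copy $(1+g)f$ determine both coefficients (Theorem~\ref{thm:unique}). One may take $f=1$. The corresponding forward operator $\Fo$ satisfies
\begin{equation}\label{eq:new}
\norm{\mua-\tmua}_{L^2}+\norm{\mus-\tmus}_{H^{-1}}
\le C\,\norm{\Fo(m)-\Fo(\tilde m)}_{L^2}^{\gamma}\,\norm{m-\tilde m}^{1-\gamma}
\end{equation}
for media $m,\tilde m$ that need not be close to each other (Theorem~\ref{thm:stable}). Here $\gamma>0$ depends only on the dimension, and the last factor is a supremum norm that is bounded a priori. Since \eqref{eq:new} is homogeneous, it also gives Lipschitz stability on finite-dimensional families, exponents close to $1$ for smooth coefficients, and injectivity of the linearization in both parameters (Corollary~\ref{cor}). No single illumination determines both coefficients (Proposition~\ref{prop:one}).

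The function $g$ is a sum of Fresnel zone patterns with increasing frequencies and varying centers. We show that even a discontinuous medium cannot imitate these oscillations. Hence the unscattered part of the light can be read off from the quotient of the two absorbed energies. Isolating the unscattered light and comparing opposite directions are ideas of \cite{BJJ}. Packing infinitely many experiments into one source has been done for other equations, for example in \cite{HLO}.

\subsection{Outline}

Section~\ref{sec:forward} describes the forward problem. Section~\ref{sec:analysis} treats known scattering first and unknown scattering afterwards. Section~\ref{sec:conclusion} discusses limitations and open questions. The acoustic results that we use are collected in Appendix~\ref{sec:wave}.

\section{The forward problem in qPAT}\label{sec:forward}

\subsection{Notation}

Let $\Om\subseteq\R^d$, $d\ge2$, be a bounded convex domain, and let $B_r$ be the open ball of radius $r$ about the origin. We choose the unit of length so that $\overline\Om\subseteq B_1$. We write $\sph=\sph^{d-1}$ and $\av G=\int_\sph G(\cdot,\theta)\rmd\theta$. A hat denotes the Fourier transform in $x$. We fix $\zeta_0\in C_c^\infty(B_3)$ with $\zeta_0=1$ on $B_2$.

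Let $M,L>0$ be arbitrary. A \emph{medium} is a triple $m=(\mua,\mus,k)$ of Borel functions that vanish for $x\notin\Om$ and satisfy, for $x\in\Om$,
\[
0\le\mua,\mus\le M,\qquad k\ge0,\qquad
\int_\sph k(x,\theta,\theta')\rmd\theta=\int_\sph k(x,\theta,\theta')\rmd\theta'=1.
\]
The set of all media is $\dom$. The subset $\dom_L$ is defined by
\[
\norm k_*\coloneqq\sup|k|+\sup_{x,\theta'}\Lip k(x,\cdot,\theta')\le L.
\]
For large $L$ this admits the Henyey--Greenstein kernel, also with a measurable anisotropy factor bounded away from $\pm1$. No regularity in $x$ is assumed. We put $\sigma=\mua+\mus$ and $\eta=e^{-4M}$, so that the attenuation factor along any line is at least $\eta$.

Quantities belonging to a second medium $\tilde m$ carry a tilde, and $\delta$ denotes differences, as in $\delta\sigma=\sigma-\tilde\sigma$. We set
\[
\norm{\delta m}\coloneqq\norm{\delta\mua}_\infty+\norm{\delta\mus}_\infty+\norm{\delta k}_*,
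\]
and choose representatives for which the first two terms are true suprema. The constants in $\lesssim$ and $O(\cdot)$ may depend on the geometry, the sources and the stated a priori bounds, but not otherwise on the media.

\subsection{The heating operator}

An \emph{illumination} is a bounded Borel function $f\ge0$ on the inflow boundary $\Gamma_-$ of $\Om\times\sph$. We extend it to a bounded nonnegative function on $\R^d\times\sph$ with $f(x+t\theta,\theta)=f(x,\theta)$. Its values on lines missing $\Om$ do not affect the data. Let $q\ge0$ be a bounded source in $\Om\times\sph$. The RTE is
\[
(\tg+\sigma-\mus\Ko)\Phi=q\ \text{ in }\Om\times\sph,\qquad\Phi|_{\Gamma_-}=f,
\]
where $\Ko\Phi(x,\theta)=\int_\sph k(x,\theta,\theta')\Phi(x,\theta')\rmd\theta'$. We use its integral form
\begin{equation}\label{eq:rte}
\Phi=fE+\Vo^{-1}(\mus\Ko\Phi+q),
\end{equation}
where
\[
E(x,\theta)=e^{-\int_0^\infty\sigma(x-t\theta)\rmd t},\qquad
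\Vo^{-1}Q(x,\theta)=\int_0^\infty e^{-\int_0^t\sigma(x-s\theta)\rmd s}Q(x-t\theta,\theta)\rmd t.
\]
Equation \eqref{eq:rte} defines $\Phi$ at every point of $\R^d\times\sph$, as a function that is Lipschitz along lines. The next lemma is known \cite{ES,RZ25}; we include its short proof.

\begin{lemma}[Well-posedness]\label{lem:rte}
Let $m\in\dom$.
\begin{enumerate}
\item The operator $\Vo^{-1}\mus\Ko$ has norm at most $1-\eta$ in the supremum norm. Hence \eqref{eq:rte} has a unique bounded solution, and $\eta f\le\Phi\lesssim1$.
\item The solution operator for zero inflow, $\To^{-1}=\sum_{j\ge0}(\Vo^{-1}\mus\Ko)^j\Vo^{-1}$, is positive and has norm at most $2/\eta$ on $L^p(\Om\times\sph)$ for $1\le p\le\infty$. Moreover,
\begin{equation}\label{eq:escape}
\norm{\mua\To^{-1}Q}_{L^1}\le(1-\eta)\norm Q_{L^1}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This follows from $\Ko1=1$ and $\Vo^{-1}\sigma=1-E\le1-\eta$.

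(b) For $Q\ge0$, Fubini's theorem gives
\[
\iint\sigma\Vo^{-1}Q=\iint Q\,\bigl(1-e^{-\int_0^\infty\sigma(x+t\theta)\rmd t}\bigr)\le(1-\eta)\iint Q.
\]
Thus $\mus\Ko\Vo^{-1}$ has norm at most $1-\eta$ on $L^1$. Since $\Vo^{-1}$ has norm at most $2$, the bound for $\To^{-1}$ holds for $p=1,\infty$, and by interpolation for all $p$. For $W=\To^{-1}Q=\Vo^{-1}(Q+\mus\Ko W)$, the same inequality gives $\iint\sigma W\le(1-\eta)\iint(Q+\mus W)$. This implies \eqref{eq:escape}.
\end{proof}

The fluence is $\phi=\av\Phi$, and the heating operator is $\Ho(m)=\mua\phi$. If $k=\tilde k$, subtracting the equations for $\Phi$ and $\tilde\Phi$ gives
\begin{equation}\label{eq:diff}
\Ho(m)-\Ho(\tilde m)=\phi\,h_a-\tmua\av{\tilde\To^{-1}(h_a+h_s-h_s\Ko)\Phi}
\end{equation}
with $(h_a,h_s)=(\delta\mua,\delta\mus)$. Call a bounded pair $h=(h_a,h_s)$ \emph{feasible} if $(\mua+th_a,\mus+th_s,k)\in\dom$ for small $t>0$. The one-sided derivative $\Ho'(m)h$ then exists in $L^2(\Om)$ and equals the right-hand side of \eqref{eq:diff} with $\tilde m=m$; see \cite{HNR}.

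\subsection{The forward operator}

Let $D\supseteq\overline\Om$ be a smooth, bounded, strictly convex domain. Let $\La\subseteq\partial D$ be nonempty and relatively open, and let $T>0$. For $h\in L^2(\Om)$, we denote by $\Wo h$ the restriction to $\La\times(0,T)$ of the solution of
\[
\partial_t^2p-\Delta p=0\ \text{ in }\R^d\times(0,\infty),\qquad p(\cdot,0)=h,\quad\partial_tp(\cdot,0)=0.
\]
For illuminations $f_i$ with heating operators $\Ho_i$, the forward operator is $\Fo=(\Wo\circ\Ho_i)_i$. The region reached by the measurements is
\[
\Om_{\La,T}\coloneqq\{x\in\Om\mid\dist(x,\La)<T\}.
\]

\section{Analysis of the inverse problem}\label{sec:analysis}

\subsection{Auxiliary results}

Put $\Po Q(x,\theta)=\int_0^5Q(x-t\theta,\theta)\rmd t$. If $Q$ is supported in $B_2\times\sph$ and $x\in B_3$, this is the integral over the whole backward ray. The following lemma is a form of velocity averaging and its dual. The splitting argument is that of \cite{GLPS}.

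\begin{lemma}[Averaging]\label{lem:av}\leavevmode
\begin{enumerate}
\item If $G,\tg G\in L^2(\R^d\times\sph)$ and $R>0$, then
\[
\int_{|\xi|>R}|\av{\hat G}|^2\rmd\xi\lesssim R^{-1}\norm{1_{|\xi|>R}\hat G}_{L^2}\norm{\tg G}_{L^2}.
\]
\item For $Q\in L^2(\R^d;H^1(\sph))$ and $y\in\R^d$,
\[
\norm{\Po(Q(\cdot+y)-Q)}_{L^2(\R^d\times\sph)}\lesssim|y|^{1/2}\norm Q_{L^2(\R^d;H^1(\sph))}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $\{\theta\mid|\theta\cdot\xi|\le s\}$ has measure $O(s/|\xi|)$. By dyadic summation, the integral of $|\theta\cdot\xi|^{-2}$ over its complement is $O(1/(s|\xi|))$. The Cauchy--Schwarz inequality on the two sets gives
\[
|\av{\hat G}(\xi)|^2\lesssim|\xi|^{-1}\bigl(s\norm{\hat G(\xi,\cdot)}_{L^2(\sph)}^2+s^{-1}\norm{(\theta\cdot\xi)\hat G(\xi,\cdot)}_{L^2(\sph)}^2\bigr).
\]
Optimize in $s$ for each $\xi$ and integrate.

(b) The trace theorem on the parallels near an equator gives
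$\int_{|\theta\cdot\xi|\le s}|v|^2\rmd\theta\lesssim s|\xi|^{-1}\norm v_{H^1(\sph)}^2$
for $s\le|\xi|/2$, and for larger $s$ this is trivial. The Fourier multiplier of $\Po$ is $O((1+|\theta\cdot\xi|)^{-1})$. Summing over $s=1,2,4,\dots$ yields
$|\xi|\,\norm{\widehat{\Po Q}(\xi,\cdot)}_{L^2(\sph)}^2\lesssim\norm{\hat Q(\xi,\cdot)}_{H^1(\sph)}^2$.
Now use $|e^{\imi y\cdot\xi}-1|^2\le2|y||\xi|$ and Plancherel's theorem.
\end{proof}

\begin{lemma}[Fresnel integrals]\label{lem:fresnel}
Let $G\colon\R\to\mathbb C$ be Lipschitz with compact support. For $\la>0$ and real $\beta\ne0$ and $b$, we have, with absolute constants,
\begin{align}
\Bigl|\sqrt{\imi\la/\pi}\int e^{-\imi\la t^2}G(t)\rmd t-G(0)\Bigr|&\lesssim\la^{-1/4}\norm{G'}_{L^2},\label{eq:fr1}\\
\Bigl|\int e^{\imi(\beta t^2+bt)}G(t)\rmd t\Bigr|&\lesssim|\beta|^{-1/2}\norm{G'}_{L^1}.\label{eq:fr2}
\end{align}
\end{lemma}

\begin{proof}
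The difference in \eqref{eq:fr1} equals $(2\pi)^{-1}\int(e^{\imi\tau^2/(4\la)}-1)\hat G(\tau)\rmd\tau$. Apply the Cauchy--Schwarz inequality and $\int\min(1,\tau^2/\la)^2\tau^{-2}\rmd\tau\lesssim\la^{-1/2}$. For \eqref{eq:fr2}, integrate by parts; the exponential has a primitive of size $O(|\beta|^{-1/2})$.
\end{proof}

\subsection{Known scattering}

Consider a single illumination. Let $\Om_0\subseteq\Om$ be measurable, possibly equal to $\Om$, and extend functions on $\Om_0$ by zero. For $m,\tilde m\in\dom$ with $\mus=\tmus$ and $k=\tilde k$, define
\[
\Do h\coloneqq\phi\,h-\tmua\av{\tilde\To^{-1}(h\Phi)}.
\]
For $\tilde m=m$ this is the linearized heating operator of \cite{HNNR}. In general, $\Do(\delta\mua)=\Ho(m)-\Ho(\tilde m)$ by \eqref{eq:diff}.

\begin{theorem}\label{thm:known}
Suppose that $\phi\ge\phi_{\min}>0$ on $\Om_0$.
\begin{enumerate}
\item For $p=2$ and all $h\in L^p(\Om_0)$,
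\[
\norm h_{L^p}\lesssim\norm{\Do h}_{L^p(\Om_0)}\le\norm{\Do h}_{L^p(\Om)}\lesssim\norm h_{L^p}.
\]
If $k\le L$, this holds for all $1\le p\le\infty$.
\item Under the visibility condition~\ref{cond:vis}, estimate \eqref{eq:old} holds for all $h_a\in L^2(\Om_0)$. If also $\mua=\tmua$ outside $\Om_0$, then
\[
\norm{\mua-\tmua}_{L^2}\lesssim\norm{\Fo(m)-\Fo(\tilde m)}_{L^2}\lesssim\norm{\mua-\tmua}_{L^2}.
\]
\end{enumerate}
If $\inf f>0$, the hypothesis holds on $\Om_0=\Om$ uniformly for all $m\in\dom$.
\end{theorem}

\begin{proof}
(a) The upper bound and the last assertion follow from Lemma~\ref{lem:rte}. For the lower bound we start from the $L^1$ argument of \cite{RZ25}. Put $W=\tilde\To^{-1}(h\Phi)$. Since $\Phi\ge0$, we have $\norm{h\Phi}_{L^1}=\norm{\phi h}_{L^1}$, and \eqref{eq:escape} gives
\begin{equation}\label{eq:L1}
\norm{\Do h}_{L^1(\Om_0)}\ge\norm{\phi h}_{L^1}-\norm{\tmua W}_{L^1}\ge\eta\,\phi_{\min}\norm h_{L^1}.
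\end{equation}
We claim that for every $\eps>0$ there is a constant $C_\eps$, uniform in the media, with
\begin{equation}\label{eq:ehrling}
\norm{\av W}_{L^p(\Om)}\le\eps\norm h_{L^p}+C_\eps\norm h_{L^1}.
\end{equation}
Since $\phi_{\min}\norm h_{L^p}\le\norm{\Do h}_{L^p(\Om_0)}+M\norm{\av W}_{L^p(\Om)}$, the lower bound follows from \eqref{eq:L1} and \eqref{eq:ehrling} with $\eps=\phi_{\min}/(2M)$.

For $p=2$, put $G=\zeta_0\tilde\Vo^{-1}(h\Phi+\mus\Ko W)$. This function equals $W$ on $\Om\times\sph$. It satisfies $\norm G_{L^1}\lesssim\norm h_{L^1}$ and $\norm G_{L^2}+\norm{\tg G}_{L^2}\lesssim\norm h_{L^2}$. Bound $\av{\hat G}$ by $\norm G_{L^1}$ for $|\xi|\le R$, and use Lemma~\ref{lem:av}(a) for $|\xi|>R$. We obtain
\[
\norm{\av G}_{L^2}\lesssim R^{d/2}\norm h_{L^1}+R^{-1/2}\norm h_{L^2},
\]
which is \eqref{eq:ehrling}.

If $k\le L$, put $v=\av{|W|}$. The integral equation for $W$ and polar coordinates give $v(x)\lesssim\int_\Om(|h|+v)(y)\,|x-y|^{1-d}\rmd y$. Split the integral at $|x-y|=s$. Young's inequality and Lemma~\ref{lem:rte}(b) give $\norm v_{L^p}\lesssim s\norm h_{L^p}+s^{1-d}\norm h_{L^1}$, and \eqref{eq:ehrling} follows again.

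(b) Combine (a) with Lemma~\ref{lem:wave}(a),(c).
\end{proof}

\subsection{Unknown scattering: a single illumination}

From now on $q=0$. However the illumination is chosen, one measurement does not determine both coefficients.

\begin{proposition}\label{prop:one}
Let $f$ be any illumination, and let $m\in\dom$ satisfy $0<\mua\le\eta M$ and $\mus\le\eta M$ in $\Om$. Then there is $\tmua$ with $0<\tmua\le M$ in $\Om$ and $\Ho(\tmua,\mus/\eta,k)=\Ho(\mua,\mus,k)$.
\end{proposition}

\begin{proof}
For $0\le a\le M$, let $\phi[a]$ be the fluence of $(a,\mus/\eta,k)$. Put $Z_j=(\Po\mus\Ko)^jf$. On $\Om\times\sph$, the $j$-th term of the Neumann series for \eqref{eq:rte} lies between $\eta^{j+1}Z_j$ and $Z_j$ for the medium $m$. For the medium $(a,\mus/\eta,k)$ it lies between $\eta Z_j$ and $\eta^{-j}Z_j$. Hence $\phi[a]\ge\eta\phi$, and the two functions vanish on the same set.

Let $a_0=0$. Define $a_{j+1}=\mua\phi/\phi[a_j]$ where $\phi>0$, and $a_{j+1}=\mua$ elsewhere. Then $a_j\le\mua/\eta\le M$ and $a_1>0$. Since $\phi[a]$ is nonincreasing in $a$, the sequence $(a_j)$ increases to a limit $\tmua$. Dominated convergence in the Neumann series gives $\tmua\phi[\tmua]=\mua\phi$.
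\end{proof}

\subsection{Unknown scattering: two illuminations}\label{sec:two}

For $N=2,4,8,\dots$ let
\[
I_N=\bigl(N^{-1}\Z^d\cap[-3,3)^d\bigr)\times\bigl(\Z^d\cap[-N,N]^d\bigr),\qquad
a_{N,l}(\theta)=\prod_{i=1}^d\max(0,1-|N\theta_i-l_i|).
\]
For fixed $N$, the functions $a_{N,l}$ with $l\in\Z^d\cap[-N,N]^d$ form a partition of unity on $\sph$. Number the elements of $I_2$, then those of $I_4$, and so on, by $n=1,2,\dots$, and identify each $I_N$ with its block of integers. If $n\in I_N$ stands for $(z,l)$, put $z_n=z$ and $a_n=a_{N,l}$. Both $\#I_N$ and every $n\in I_N$ are comparable to $N^{2d}$. Define
\begin{equation}\label{eq:g}
g(x,\theta)\coloneqq\sum_{n=1}^\infty\frac{a_n(\theta)}{4n^2}\cos\bigl(\la_n\,\rho(x-z_n,\theta)\bigr),
\qquad\la_n=n^{48},
\end{equation}
where $\rho(y,\theta)=|y|^2-(y\cdot\theta)^2$. The number $\rho(x-z,\theta)$ is the squared distance from $z$ to the line $x+\R\theta$, so $g$ is constant along lines. We have $|g|\le\pi^2/24<1/2$. On bounded sets, the $n$-th term has $C^\alpha$ norm $O(n^{48\alpha-2})$. Thus $g$ is H\"older continuous there, of every order $\alpha<1/48$.

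We call an illumination $f$ \emph{admissible} if it is locally Lipschitz on $\R^d\times\sph$ and $\av f>0$ in $\Om$. For the rest of this section we fix an admissible $f$ and use
\begin{equation}\label{eq:pair}
f_1=f,\qquad f_2=(1+g)f.
\end{equation}
The simplest choice is $f=1$. One can also confine $f$ to any nonempty open patch of $\partial\Om$. Indeed, the oriented lines that enter $\Om$ through the patch form an open set, and by convexity they cover $\Om$. Take for $f$ the distance to the complement of this set, truncated at $1$, where lines are represented by the pairs $(x-(x\cdot\theta)\theta,\theta)$.

Fix an open set $\Om_1\subseteq\Om$ with $\av f>0$ on $\overline{\Om_1}$. Choose $\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $\Om_1$ and $\av f>0$ on $\operatorname{supp}\zeta$. Constants may depend on these choices. Let $\Phi$ and $\Psi$ solve \eqref{eq:rte} with boundary values $f$ and $gf$, respectively, and put
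\[
u=\zeta/\phi,\qquad w=u\av\Psi,\qquad A=ufE,\qquad U=\Psi-gfE.
\]
At points of $\Om_1$ where $\mua>0$, we have
\begin{equation}\label{eq:w}
w=\Ho_2(m)/\Ho_1(m)-1.
\end{equation}
Our aim is to recover $A$, a function of $(x,\theta)$, from $w$, a function of $x$ alone.

\subsubsection*{Complex coefficients}

To obtain errors proportional to $\norm{\delta m}$, we prove all estimates for slightly complex coefficients. Equation \eqref{eq:rte} involves the medium only through $(\sigma,\kappa)$ with $\kappa=\mus k$. Consider the complex Banach space of such pairs of Borel functions, vanishing for $x\notin\Om$, with norm $\sup|\sigma|+\norm\kappa_*$. Let $\cN$ be the convex hull of the pairs that come from $\dom_L$, and let $\cN_r$ be its open $r$-neighborhood.

Lemma~\ref{lem:rte}(a) holds on $\cN$, since it only uses $\kappa\ge0$ and $\int\kappa\rmd\theta'\le\sigma\le2M$. In the supremum norm, $E$ and the operator $\Vo^{-1}\mus\Ko$ are entire functions of $(\sigma,\kappa)$ that are Lipschitz on bounded sets. We can therefore fix $r>0$ such that on $\cN_r$ this operator has norm at most $1-\eta/2$, and $|\phi|\gtrsim1$ on a fixed neighborhood of $\operatorname{supp}\zeta$. Then $\Phi,\Psi,u,w,A,U$ are uniformly bounded and holomorphic on $\cN_r$.

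Let $Z$ be a holomorphic map from $\cN_r$ to a Banach space. Cauchy's estimate along a segment in $\cN$ gives
\begin{equation}\label{eq:cauchy}
\norm{Z(m)-Z(\tilde m)}\lesssim\norm{\delta m}\,\sup_{\cN_r}\norm Z\qquad\text{for }m,\tilde m\in\dom_L.
\end{equation}

\subsubsection*{Regularity}

Fix a radial function $0\le\omega\in C_c^\infty(\{1<|y|<2\})$ whose integral over hyperplanes through the origin is $1$. For $z\in\R^d$, define a measure $\nu_z$ of mass $|\sph|$ on $\R^d\times\sph$ by
\[
\int G\rmd\nu_z=\int_\sph\int_{\theta^\perp}G(z+p,\theta)\,\omega(p)\rmd p\rmd\theta.
\]
We need the following three properties:
\begin{gather}
\int_{\R^d}\int G\rmd\nu_z\rmd z=\iint G\rmd x\rmd\theta,\label{eq:nu1}\\
\int|v(x)|\rmd\nu_z=|\sph^{d-2}|\int|v(x)|\frac{\omega(x-z)}{|x-z|}\rmd x\lesssim\norm v_{L^2},\label{eq:nu2}\\
\int|G|^2\rmd\nu_z\lesssim\norm G_{L^2}\norm{\tg G}_{L^2}.\label{eq:nu3}
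\end{gather}
The first is Fubini's theorem. The second follows from rotation invariance and polar coordinates. The third holds for compactly supported $G$ that are Lipschitz along lines; apply $|G(0)|^2\le2\norm G_{L^2(\R)}\norm{G'}_{L^2(\R)}$ on each line.

Write $U=\Vo^{-1}Q$ with $Q=\int\kappa\Psi\rmd\theta'$. For $0<\eps\le1$, let $\sigma_\eps,Q_\eps,u_\eps$ be the standard mollifications in $x$ at scale $\eps$. Let $E_\eps$ and $\Vo_\eps^{-1}$ be formed with $\sigma_\eps$ in place of $\sigma$, and put
\[
U_\eps=\Vo_\eps^{-1}Q_\eps,\qquad A_\eps=u_\eps fE_\eps.
\]
The defining integrals show the following on $B_3\times\sph$. The functions $E_\eps$, $U_\eps$, $A_\eps$, $\tg E_\eps$ and $\tg U_\eps$ are uniformly bounded. Moreover, $U_\eps$ is Lipschitz in $x$ and $A_\eps$ is Lipschitz in $(x,\theta)$, with constants $O(1/\eps)$. All these functions are holomorphic on $\cN_r$.

\begin{lemma}\label{lem:reg}
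The following estimates hold uniformly on $\cN_r$, for $0<\eps\le1$ and $z\in\R^d$.
\begin{enumerate}
\item $\norm{E-E_\eps}_{L^2(B_3\times\sph)}+\norm{U-U_\eps}_{L^2(B_3\times\sph)}\lesssim\eps^{1/2}$.
\item $\norm{u-u_\eps}_{L^2}\lesssim\eps^{3/4}$ and $\norm{\nabla u_\eps}_{L^2}\lesssim\eps^{-1/4}$.
\item $\norm{A-A_\eps}_{L^2(\Om\times\sph)}\lesssim\eps^{1/2}$ and $\int_{\Om\times\sph}\bigl(|A-A_\eps|+|uU-u_\eps U_\eps|\bigr)\rmd\nu_z\lesssim\eps^{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $(\sigma_i,Q_i)$, $i=1,2$, be uniformly bounded and supported in $x\in B_2$. On $B_3\times\sph$ we have $E_i=e^{-\Po\sigma_i}$, and for any such source $Q$,
\[
\Vo_i^{-1}Q=E_i\,\Po(Q/E_i)=\Po Q-\Vo_i^{-1}(\sigma_i\Po Q).
\]
Use the first identity to change $\sigma_1$ into $\sigma_2$, and the second to change $Q_1$ into $Q_2$. With norms in $L^2(B_3\times\sph)$, this gives
\begin{equation}\label{eq:compare}
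\norm{E_1-E_2}+\norm{\Vo_1^{-1}Q_1-\Vo_2^{-1}Q_2}\lesssim\norm{\Po(\sigma_1-\sigma_2)}+\norm{\Po(Q_1-Q_2)}.
\end{equation}
Since $\kappa$ is Lipschitz in $\theta$, both $\sigma$ and $Q=\int\kappa\Psi\rmd\theta'$ are bounded in $L^2(\R^d;H^1(\sph))$. Lemma~\ref{lem:av}(b) and Minkowski's inequality give $\norm{\Po(\sigma-\sigma_\eps)}+\norm{\Po(Q-Q_\eps)}\lesssim\eps^{1/2}$. Now apply \eqref{eq:compare}.

(b) Apply \eqref{eq:compare} and Lemma~\ref{lem:av}(b) to the pair $(\sigma,\int\kappa\Phi\rmd\theta')$ and its translate by $y$, where $|y|\le1$. As $f$ is locally Lipschitz, $G=\zeta_0\Phi$ satisfies $\norm{G(\cdot+y)-G}_{L^2}\lesssim|y|^{1/2}$. Averaging the square over $|y|\le1/R$ gives $\norm{1_{|\xi|>R}\hat G}_{L^2}\lesssim R^{-1/2}$ for $R\ge1$. Since $\tg G$ is bounded, Lemma~\ref{lem:av}(a) yields
\[
\norm{1_{|\xi|>R}\,\widehat{\zeta_0\phi}}_{L^2}\lesssim R^{-3/4}.
\]
Summing over dyadic shells, we find $\norm{(\zeta_0\phi)(\cdot+y)-\zeta_0\phi}_{L^2}\lesssim|y|^{3/4}$. Because $|\phi|\gtrsim1$ near $\operatorname{supp}\zeta$, the same bound holds for $u$. Both claims follow by writing $u_\eps-u$ and $\nabla u_\eps$ as integrals of $u(\cdot-y)-u$ against the mollifier and its gradient.

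(c) The first bound follows from (a) and (b). For the second, apply \eqref{eq:nu3} to $\zeta_0(E-E_\eps)$ and $\zeta_0(U-U_\eps)$, and apply \eqref{eq:nu2} to $u-u_\eps$.
\end{proof}

The usual averaging lemma would give the exponent $1/2$ in place of $3/4$ in (b). That would not suffice, because angular integration damps an oscillation of frequency $\la$ in $g$ by exactly the factor $\la^{-1/2}$.

\subsubsection*{Demodulation}

We write $\norm X_{\Lip}=\sup|X|+\Lip X$.

\begin{proposition}\label{prop:demod}
Let $X$ be a Lipschitz function on $\R^d\times\sph$ that vanishes for $x\notin\Om_1$. For $m,\tilde m\in\dom_L$ and $N=2,4,8,\dots$,
\begin{equation}\label{eq:demod}
\Bigl|\iint X\,\delta A\rmd x\rmd\theta\Bigr|\lesssim\norm X_{\Lip}\Bigl(N^{53d}\norm{\delta w}_{L^1(\Om_1)}+N^{-1/5}\norm{\delta m}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Assume $\norm X_{\Lip}\le1$. Let $\theta_l$ be a point of $\sph$ nearest to $l/N$. For $n\in I_N$ standing for $(z_n,l)$, put $X_n(x)=X(x,\theta_l)$ and
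\[
J_n(w)=\sqrt{\imi\la_n/\pi}\int X_n(x)\,\omega(x-z_n)\,e^{-\imi\la_n|x-z_n|^2}w(x)\rmd x.
\]
The linear functional $J=N^{-d}\sum_{n\in I_N}8n^2J_n$ does not depend on the medium. Its norm on $L^1(\Om_1)$ is $O(N^{-d}\sum_{n\in I_N}n^{26})=O(N^{53d})$. We shall prove that
\begin{equation}\label{eq:goal}
\Bigl|J(w)-\iint XA\rmd x\rmd\theta\Bigr|\lesssim N^{-1/5}\qquad\text{uniformly on }\cN_r.
\end{equation}
The expression inside the absolute value is holomorphic on $\cN_r$, so \eqref{eq:demod} then follows from \eqref{eq:cauchy}.

\emph{Step 1: stationary phase along lines.} Write $\la=\la_n$, $z=z_n$ and $\chi=X_n\,\omega(\cdot-z)$. By Lemma~\ref{lem:reg}(b), replacing $w=u\av\Psi$ by $u_\eps\av\Psi$ changes $J_n(w)$ by $O(\la^{1/2}\eps^{3/4})$. For fixed $\theta$, write $x=z+p+t\theta$ with $p\in\theta^\perp$, so that $|x-z|^2=|p|^2+t^2$. Apply \eqref{eq:fr1} to
\[
t\mapsto(\chi u_\eps\Psi)(z+p+t\theta,\theta),
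\]
and integrate over $|p|\le2$ and $\theta\in\sph$. Since $\Psi$ and $\tg\Psi$ are bounded, the resulting error is
\[
O\bigl(\la^{-1/4}\norm{\tg(\chi u_\eps\Psi)}_{L^2}\bigr)=O(\la^{-1/4}\eps^{-1/4}).
\]
In the main term we replace $u_\eps$ by $u$ again, which costs $O(\eps^{3/4})$ by \eqref{eq:nu2}. For $\eps=\la^{-3/4}$, all errors are $O(\la^{-1/16})=O(n^{-3})$. Hence
\begin{equation}\label{eq:step1}
J_n(w)=\int e^{-\imi\la_n|x-z_n|^2}X_n\,(gA+uU)\rmd\nu_{z_n}+O(n^{-3}).
\end{equation}

\emph{Step 2: only one term resonates.} Insert \eqref{eq:g} into \eqref{eq:step1} and write each cosine as the mean of two exponentials. For $x=z_n+p$ with $p\in\theta^\perp$ we have
\[
\rho(x-z_j,\theta)=|p|^2+2p\cdot(z_n-z_j)+\rho(z_n-z_j,\theta).
\]
The term with $j=n$ and positive sign equals $(8n^2)^{-1}\int X_na_nA\rmd\nu_{z_n}$. The coefficients of the other terms have sum at most $2$. Each of these terms, including the one containing $uU$, has the form
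\begin{equation}\label{eq:cross}
\int_\sph\int_{\theta^\perp}e^{\imi(\beta|p|^2+b\cdot p+c(\theta))}\,(X_nG)(z_n+p,\theta)\,\omega(p)\rmd p\rmd\theta
\end{equation}
with a real phase and with $G=a_jA$ or $G=uU$. Here $\beta$ is $-\la_n$, or $-\la_j-\la_n$, or $\la_j-\la_n$ with $j\ne n$. In every case $|\beta|\ge n^{47}$.

Replace $G$ by $a_jA_\eps$ or $u_\eps U_\eps$, respectively, with a new value of $\eps$. By Lemma~\ref{lem:reg}(c), this changes \eqref{eq:cross} by $O(\eps^{1/4})$. For fixed $\theta$, the new amplitude is supported in $|p|\le2$ and has Lipschitz constant $O(1/\eps)$ in $p$, uniformly in $j$. Applying \eqref{eq:fr2} in one coordinate of $\theta^\perp$ bounds the new integral by $O(|\beta|^{-1/2}/\eps)$. For $\eps=|\beta|^{-2/5}$ we find that \eqref{eq:cross} is $O(|\beta|^{-1/10})=O(n^{-3})$. Therefore
\begin{equation}\label{eq:step2}
8n^2J_n(w)=\int X_na_nA\rmd\nu_{z_n}+O(1/n).
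\end{equation}

\emph{Step 3: summation.} Put
\[
X^N(x,\theta)=\sum_la_{N,l}(\theta)X(x,\theta_l),\qquad S(z)=\int X^NA\rmd\nu_z.
\]
Then $|X^N|\le1$, the function $X^N$ is $1$-Lipschitz in $x$, and $|X-X^N|\lesssim1/N$. Since $\sum_{n\in I_N}1/n\lesssim1$, summing \eqref{eq:step2} gives
\[
J(w)=N^{-d}\sum_{z\in N^{-1}\Z^d\cap[-3,3)^d}S(z)+O(N^{-d}).
\]
Define $S_\eps$ like $S$, with $A_\eps$ in place of $A$. Both functions vanish outside $B_3$. We have $|S-S_\eps|\lesssim\eps^{1/4}$ by Lemma~\ref{lem:reg}(c), and $\Lip S_\eps\lesssim1/\eps$. Thus the Riemann sum differs from $\int S\rmd z$ by $O(\eps^{1/4}+(N\eps)^{-1})$. For $\eps=N^{-4/5}$ this is $O(N^{-1/5})$. Finally, $\int S\rmd z=\iint X^NA$ by \eqref{eq:nu1}. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Uniqueness and stability for both coefficients}

Throughout this subsection, $\Fo$ is the forward operator for the pair \eqref{eq:pair}. This pair does not depend on $M$ or $L$. The kernels $k$ and $\tilde k$ may differ.

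\begin{theorem}[Uniqueness]\label{thm:unique}
Let $f$ be admissible, and let $m,\tilde m\in\dom_L$ satisfy $\mua,\tmua>0$ almost everywhere in $\Om$. Suppose that $\Fo(m)=\Fo(\tilde m)$. Then the following equalities hold almost everywhere.
\begin{enumerate}
\item $\mua+\mus=\tmua+\tmus$ in $\Om_{\La,T}$.
\item If $\Om_{\La,T}=\Om$, then $\mua=\tmua$ and $\mus=\tmus$ in $\Om$.
\item If $f>0$ on $\Om\times\sph$, then $\mua=\tmua$ and $\mus=\tmus$ in $\Om_{\La,T}$, for any $\La$ and $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{lem:wave}(b), $\Ho_i(m)=\Ho_i(\tilde m)$ in $\Om_{\La,T}$ for $i=1,2$. For every open $\Om_1\Subset\Om_{\La,T}$, \eqref{eq:w} gives $\delta w=0$ on $\Om_1$. Letting $N\to\infty$ in \eqref{eq:demod}, we obtain $fE/\phi=f\tilde E/\tilde\phi$ almost everywhere on $\Om_{\La,T}\times\sph$. The function $v=\log\tilde\phi-\log\phi$ is locally bounded in $\Om$, and thus
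\begin{equation}\label{eq:v}
v(x)=\Po\delta\sigma(x,\theta)\quad\text{for almost all }(x,\theta)\in\Om_{\La,T}\times\sph\text{ with }f(x,\theta)>0.
\end{equation}
Each point of $\Om_{\La,T}$ lies in a ball $B\subseteq\Om_{\La,T}$ such that $f>0$ on $B\times\Theta$ for some nonempty open $\Theta\subseteq\sph$. By \eqref{eq:v}, for almost every $\theta\in\Theta$ we have $\theta\cdot\nabla v=\delta\sigma$ in $B$, in the sense of distributions. Among these directions there are $d+1$ affinely independent ones. Hence $\nabla v=0$ and $\delta\sigma=0$ in $B$.

(b) By (a) and \eqref{eq:v}, $v=0$. So $\phi=\tilde\phi$ and $\mua=\Ho_1(m)/\phi=\tmua$. Then (a) gives $\mus=\tmus$.

(c) Let $x_0\in\Om_{\La,T}$, and choose $y\in\La$ with $s=|x_0-y|<T$. For $(x,\theta)$ near $(x_0,(x_0-y)/s)$, the segment from $x$ to $x-s\theta$ stays at distance less than $T$ from $y$ and ends outside $\overline\Om$. By convexity, the backward ray from $x$ meets $\Om$ only within $\Om_{\La,T}$. By (a) and \eqref{eq:v}, $v=0$ near $x_0$. We conclude as in (b).
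\end{proof}

\begin{remark}[Unknown Gr\"uneisen coefficient]
Suppose the initial pressures are $\Upsilon\Ho_i(m)$ with an unknown bounded $\Upsilon>0$, and $\Om_{\La,T}=\Om$. The proof determines $\sigma$ and $\phi$ from the quotient \eqref{eq:w} alone, in which $\Upsilon$ cancels. If $k=\tilde k=1/|\sph|$, then $(\tg+\sigma)\delta\Phi=\phi\,\delta\mus/|\sph|$, with zero inflow and $\av{\delta\Phi}=0$. Multiplying by $\delta\Phi$ and integrating over $\Om\times\sph$ gives $\iint\sigma|\delta\Phi|^2\le0$. Hence $\delta\Phi=0$ and $\delta\mus=0$. For isotropic scattering, the two illuminations therefore determine all three of $\Upsilon,\mua,\mus$. In the diffusion approximation this is impossible with any number of illuminations \cite{BR}.
\end{remark}

\begin{theorem}[Stability]\label{thm:stable}
Let $f$ be admissible and positive on $\overline\Om\times\sph$. Let $\mu_{\min}>0$ and $\gamma=1/(8(265d+1))$. For all $m,\tilde m\in\dom_L$ with $\mua\ge\mu_{\min}$ in $\Om$,
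\begin{equation}\label{eq:stable}
\norm{\delta\mua}_{L^2(\Om)}+\norm{\delta\mus}_{H^{-1}(\Om)}
\lesssim\Bigl(\sum_{i=1}^2\norm{\Ho_i(m)-\Ho_i(\tilde m)}_{L^2(\Om)}\Bigr)^{\gamma}\norm{\delta m}^{1-\gamma}.
\end{equation}
Under the visibility condition~\ref{cond:vis}, estimate \eqref{eq:new} holds as well.
\end{theorem}

\begin{proof}
Take $\Om_1=\Om$, and let $\mathcal E$ denote the sum in \eqref{eq:stable}. We may assume $\norm{\delta m}>0$. By \eqref{eq:cauchy} applied to $\Phi$ and $\Psi$, we have $\mathcal E\le C_0\norm{\delta m}$. Let $t\in(0,1]$ be any number with $\mathcal E\le C_0t\norm{\delta m}$. It suffices to bound the left-hand side of \eqref{eq:stable} by $O(t^\gamma\norm{\delta m})$. Put $\tau=t^{1/(265d+1)}$.

We first estimate $\delta A$. We have $\Ho_1(m)\gtrsim1$ and $\Ho_1(m)\,\delta w=\delta\Ho_2-(1+\tilde w)\,\delta\Ho_1$ in $\Om$. Hence $\norm{\delta w}_{L^1(\Om)}\lesssim t\norm{\delta m}$. Choosing $N$ comparable to $\tau^{-5}$ in \eqref{eq:demod} gives
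\[
\Bigl|\iint X\,\delta A\Bigr|\lesssim\tau\,\norm X_{\Lip}\norm{\delta m}.
\]
Take $X=\min(1,\dist(x,\R^d\setminus\Om)/\eps)\,\delta A_\eps$. Apply \eqref{eq:cauchy} to the values and difference quotients of $A_\eps$, and to $A-A_\eps\in L^2(\Om\times\sph)$. The boundary layer of width $\eps$ has measure $O(\eps)$, so Lemma~\ref{lem:reg}(c) gives
\[
\norm X_{\Lip}\lesssim\eps^{-1}\norm{\delta m},\qquad\norm{\delta A-X}_2\lesssim\eps^{1/2}\norm{\delta m}.
\]
Here and below $\norm{\cdot}_2$ is the norm of $L^2(\Om\times\sph)$. It follows that
\[
\norm{\delta A}_2^2\lesssim\eps^{1/2}\norm{\delta m}\norm{\delta A}_2+\tau\eps^{-1}\norm{\delta m}^2.
\]
With $\eps=\tau^{1/2}$ we obtain $\norm{\delta A}_2\lesssim\tau^{1/4}\norm{\delta m}$. Since $A,\tilde A\gtrsim1$ on $\Om\times\sph$, we may pass to logarithms:
\begin{equation}\label{eq:log}
\norm{\Po\delta\sigma+\delta\log\phi}_2\lesssim\tau^{1/4}\norm{\delta m}.
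\end{equation}

Next we separate the two terms in \eqref{eq:log}. The second does not depend on $\theta$. So $G(x,\theta)=\Po\delta\sigma(x,\theta)-\Po\delta\sigma(x,-\theta)$ satisfies $\norm G_2\lesssim\tau^{1/4}\norm{\delta m}$. Parametrize a chord of $\Om$ with direction $\theta$ by arc length $s\in[0,\ell]$. Along it,
\[
G'=2\,\delta\sigma,\qquad\Po\delta\sigma=\frac{G(s)-G(0)}2,\qquad
\ell\,|G(0)|^2\le\int_0^\ell\bigl(|G|^2+2\ell\,|G||G'|\bigr)\rmd s.
\]
Integration over all chords gives $\norm{\Po\delta\sigma}_2^2\lesssim\norm G_2^2+\norm G_2\norm{\delta m}$. Together with \eqref{eq:log}, this shows
\[
\norm{\Po\delta\sigma}_2+\norm{\delta\phi}_{L^2(\Om)}\lesssim\tau^{1/8}\norm{\delta m}=t^\gamma\norm{\delta m}.
\]
Now \eqref{eq:stable} follows from the identities
\[
\delta\mua=(\delta\Ho_1-\tmua\,\delta\phi)/\phi,\qquad\delta\mus=\tg\Po\delta\sigma-\delta\mua.
\]
The last assertion follows from Lemma~\ref{lem:wave}(c).
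\end{proof}

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm:stable}, assume Condition~\ref{cond:vis} and $k=\tilde k$. Write $\delta\mu=(\delta\mua,\delta\mus)$.
\begin{enumerate}
\item If $\delta\mu$ lies in a fixed finite-dimensional subspace of $L^\infty(\Om)^2$, then, with constants depending on this subspace,
\[
\norm{\delta\mu}_\infty\lesssim\norm{\Fo(m)-\Fo(\tilde m)}_{L^2}\lesssim\norm{\delta\mu}_\infty.
\]
\item If $s>d$ and $\norm{\delta\mu}_{H^s(\Om)}\le M_s$, then
\[
\norm{\delta\mu}_\infty\lesssim\norm{\Fo(m)-\Fo(\tilde m)}_{L^2}^{\alpha},\qquad
\alpha=\frac{\gamma(s-d)}{d+1+\gamma(s-d)}.
\]
In particular, $\alpha\to1$ as $s\to\infty$.
\item Every feasible direction $h=(h_a,h_s)$ satisfies
\[
\norm{h_a}_{L^2}+\norm{h_s}_{H^{-1}}\lesssim\norm{\Fo'(m)h}_{L^2}^\gamma\,\norm h_\infty^{1-\gamma}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(a) On the subspace, the left-hand side of \eqref{eq:new} is equivalent to $\norm{\delta\mu}_\infty$. Divide by $\norm{\delta\mu}_\infty^{1-\gamma}$. The upper bound follows from \eqref{eq:diff} and Lemma~\ref{lem:wave}(a).

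(b) Sobolev embedding and interpolation on the Lipschitz domain $\Om$ give
\[
\norm{\delta\mu}_\infty\lesssim\norm{\delta\mu}_{H^d}\lesssim\norm{\delta\mu}_{H^{-1}}^{(s-d)/(s+1)}M_s^{(d+1)/(s+1)}.
\]
Insert \eqref{eq:new} and solve for $\norm{\delta\mu}_\infty$.

(c) Apply \eqref{eq:new} with $\tilde m=(\mua+th_a,\mus+th_s,k)$, divide by $t$, and let $t\downarrow0$.
\end{proof}

\section{Conclusion and outlook}\label{sec:conclusion}

For known scattering, one positive illumination gives two-sided Lipschitz estimates for the linearized and the nonlinear problem, in media of any optical thickness. For unknown scattering, two illuminations are necessary, and the pair \eqref{eq:pair} is sufficient.

The modulation \eqref{eq:g} was chosen to keep the proof short and is not meant for experiments. The exponent $\gamma$ is small and has not been optimized, and our constants deteriorate as $M$ grows. We do not know whether two smooth illuminations can determine both coefficients, or whether \eqref{eq:new} can hold with $\gamma=1$. We also do not treat the setting of \cite{HNNR} in which each illumination has its own detector set and only the union of these sets satisfies the visibility condition.

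\appendix
\section{Inversion of the wave equation}\label{sec:wave}

\begin{condition}[Visibility]\label{cond:vis}
Every line through any point $x\in\overline\Om$ meets $\La$ at a distance less than $T$ from $x$.
\end{condition}

\begin{lemma}\label{lem:wave}\leavevmode
\begin{enumerate}
\item $\Wo\colon L^2(\Om)\to L^2(\La\times(0,T))$ is bounded.
\item If $\Wo h=0$, then $h=0$ in $\Om_{\La,T}$.
\item Under Condition~\ref{cond:vis}, $\norm h_{L^2(\Om)}\lesssim\norm{\Wo h}_{L^2(\La\times(0,T))}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) see \cite{HNR}. Parts (b) and (c) are due to Stefanov and Uhlmann \cite[Section~3]{SU}; we use them in the $L^2$ form recorded in \cite[Appendix~A]{HNNR}.
\end{proof}

\end{document}
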